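# The jamming limit on $\mathbb Z^d$ by squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ritchie proved that every finite-range parking process on $\mathbb Z^d$ has an almost sure thermodynamic limit, that its occupation density obeys a strong law, and that correlations and finite-volume errors decay super-exponentially. We prove all of this in about a page. We squeeze every finite-volume process between two $\{0,1\}$-valued fields of fixed finite range, and read off each conclusion from that one inequality. The only limit theorem used is the strong law for coin tossing. The results are uniform in the boundary condition, and the bounds are at least as good as the original ones.

## 1. The theorem

Fix integers $d,\nu\ge1$. Write $|\cdot|$ for the sup norm on $\mathbb Z^d$ and $\Lambda_n=\{-n,\dots,n\}^d$. Two sites are *neighbours*, written $x\sim y$, if $0<|x-y|\le\nu$. Each site has $D=(2\nu+1)^d-1$ neighbours. For integers $k\ge0$ put
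$$
B_k(x)=x+\Lambda_{k\nu},\qquad \varepsilon_k=\frac{D^k}{(k+1)!},
$$
and let $B_{-1}(x)=\emptyset$.

A *parking scheme* is any set $S\subset\{0,1\}^{\Lambda_\nu}$. Ritchie assumes that $S$ contains the zero pattern, but we do not need this.

Let $\omega(x)$, $x\in\mathbb Z^d$, be independent uniform arrival times in $(0,1)$. We discard the null event that two of them coincide.

Given a finite set $V\subset\mathbb Z^d$ and a boundary condition $\xi\in\{0,1\}^{\mathbb Z^d}$, start from the configuration equal to $0$ on $V$ and to $\xi$ off $V$. Visit the sites of $V$ once each, in increasing order of $\omega$. At the visit to $x$, set its value to $1$ if the current pattern on $x+\Lambda_\nu$, translated to the origin, belongs to $S$. The final configuration $X_V^\xi$ is the *jamming limit*. Write $X_V=X_V^0$ and $X_n=X_{\Lambda_n}$, and let $\mu_n$ be the law of $X_n$. For any field $Y$, write
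$$
\langle Y\rangle_n=\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}Y(x).
$$

A *descent* of $k$ steps from $x$ is a walk $x=x_0\sim x_1\sim\dots\sim x_k$ along which $\omega$ strictly decreases. Ritchie's *armour* $A(x)$ is the set of endpoints of descents from $x$, including $x$ itself. We use the armour only to identify our limit with his.

**Theorem.** For every $d$, $\nu$ and $S$ there is a $\{0,1\}$-valued random field $X=X(\omega)$ whose law $\mu$ is stationary and ergodic and which has the following properties.

**(a) Thermodynamic limit.** Almost surely, for every $x$ there is a $k$ such that $X_V^\xi(x)=X(x)$ for all finite $V\supset B_k(x)$ and all $\xi$. In particular, $X_n\to X$ almost surely and $\mu_n\Rightarrow\mu$. Moreover, almost surely $A(x)$ is finite and $X(x)=X_{A(x)}(x)$.

**(b) Speed of convergence.** If $E\subset\{0,1\}^{\mathbb Z^d}$ depends only on the sites of $\Lambda_m$, and $n\ge m+k\nu$, then
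$$
|\mu_n(E)-\mu(E)|\le|\Lambda_m|\,\varepsilon_k .
$$

**(c) Strong law.** With $\rho=\mathbb E X(0)$, almost surely
$$
\sup_\xi\big|\langle X^\xi_{\Lambda_n}\rangle_n-\rho\big|\longrightarrow0 .
$$

**(d) Decay of correlations.** If $|x|>2k\nu$, then
$$
|\operatorname{Cov}(X(0),X(x))|\le2\varepsilon_k .
$$

Since $\varepsilon_k=o(e^{-\alpha k})$ for every $\alpha>0$, this contains all four theorems of Ritchie's paper [R, Theorems 3.3, 4.2, 5.1, 5.2]. The correlation coefficient, when it is defined, is the covariance divided by the constant $\rho(1-\rho)$. His explicit estimates follow on taking $k=\lfloor(n-m)/\nu\rfloor$ in (b) and $k=\lfloor|x|/(2\nu)\rfloor-2$ in (d). Bounded convergence in (c) gives his corollary that the expected density tends to $\rho$.

## 2. Previous proofs, and what is new

**Existence.** Ritchie [R] defines the limit by running the process on the armour. He then compares this process with the process in a box, by an induction that treats the boundary of the armour separately. The shortest existence proof I know is that of Penrose and Sudbury [PS, Proposition 1]. They observe that influence travels only along descents, count the descents, and obtain a finite random radius of dependence from the Borel–Cantelli lemma. They treat specific rules on graphs of bounded degree, but their argument applies to any scheme.

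**Law of large numbers.** Penrose [P] proved convergence of the density in $L^p$. Ritchie's strong law has two stages. He first applies Wiener's multiparameter ergodic theorem to the infinite-volume field. He then transfers the result to finite boxes, using Stirling's formula and Borel–Cantelli to confine boundary effects to a layer of width of order $\sqrt n$.

For greedy independent sets there is also a second-moment route [GG, KMMS]. It gives concentration, but first requires a correlation estimate and its summation over pairs of sites.

**Correlations.** Ritchie doubles the probability space and splices two independent fields along a hyperplane. Coletti, Gallo, Roldán-Correa and Valencia [CGRV] use the same armour and splicing in their work on fluctuations. The recent concentration result for parking in [CGT] takes Ritchie's construction as its input.

**What is new.** We derive the whole theorem from one pointwise squeeze,
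$$
L_k\le X_V^\xi\le U_k,
$$
valid away from the boundary of $V$. The fields $L_k$ and $U_k$ have finite range, are monotone in $k$, and depend on neither $V$ nor $\xi$. The parking rule itself need not be monotone. This replaces the earlier steps as follows.

| Step | Earlier proofs | This proof |
|---|---|---|
| Defining the limit | Process on a random set, or a random radius of dependence | Monotone limit of $L_k$ |
| Convergence of averages | Multiparameter ergodic theorem, or variance estimates | Strong law for coin tossing |
| Boundary effects in the strong law | Probabilistic estimate for a growing layer | Deterministic bound for a layer of fixed width |
| Correlations | Splicing on a doubled space | Multiplying two inequalities |
| Boundary conditions | Modified comparison lemma | Already included in the squeeze |

**What is borrowed.** The count of descents, which takes two sentences below, is the one in [R] and [PS]. For the bare existence statement, therefore, the gain over [PS] is small. The main saving is in the theorem as a whole, above all in the strong law. Section 4.3 shows that some control of descents cannot be avoided.

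Taking a supremum and an infimum over the exterior of a ball is how Penrose and Yukich [PY] define stabilization in their work on weak laws. Sandwiching is also familiar from perfect simulation [PW]. Splitting a finitely dependent sum into independent classes is classical; see [H].

## 3. Proof

### The squeeze

When a site is visited, its earlier neighbours in $V$ have their final values and its later neighbours in $V$ are vacant. So $\eta=X_V^\xi$ satisfies
$$
\eta(x)=\mathbf 1_S\Big(\big(\eta(x+z)\,\mathbf 1\{\omega(x+z)<\omega(x)\}\big)_{z\in\Lambda_\nu}\Big)\tag{1}
$$
at every $x$ with $B_1(x)\subset V$. If $\xi=0$, it satisfies (1) at every $x\in V$.

Call $\eta\in\{0,1\}^{\mathbb Z^d}$ a *solution on $W$* if (1) holds at every $x\in W$. Every finite $W$ has a solution, namely $X_W$. For $k\ge0$ define
$$
L_k(x)=\min_\eta\eta(x),\qquad U_k(x)=\max_\eta\eta(x),
$$
where $\eta$ ranges over all solutions on $B_{k-1}(x)$.

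The equations on $B_{k-1}(x)$ involve only the sites of $B_k(x)$. Hence $L_k(x)$ and $U_k(x)$ are functions of the order of the arrivals in $B_k(x)$, and up to translation they are the same functions for every $x$.

Increasing $k$ adds equations, so $L_k$ increases and $U_k$ decreases. Define
$$
X=\lim_{k\to\infty}L_k .
$$
This is a measurable function of $\omega$ that commutes with translations. Its law therefore inherits stationarity and ergodicity from the product measure. By construction,
$$
X(x),\ X_V^\xi(x)\ \in\ [L_k(x),U_k(x)]\qquad\text{for all finite }V\supset B_k(x)\text{ and all }\xi .\tag{2}
$$

**Lemma.** $\mathbb P\big(L_k(x)\ne U_k(x)\big)\le\varepsilon_k$.

*Proof.* Let $Z_k=U_k-L_k$, and let $k\ge 1$. By (1), two solutions on $B_{k-1}(x)$ that differ at $x$ must differ at an earlier neighbour $y$. Both are also solutions on $B_{k-2}(y)$. Therefore
$$
Z_k(x)\le\sum_{y\sim x,\ \omega(y)<\omega(x)}Z_{k-1}(y).
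$$
Since $Z_0=1$, it follows that $Z_k(x)$ is at most the number of $k$-step descents from $x$. There are $D^k$ walks of $k$ steps from $x$. Each is a descent with probability $1/(k+1)!$ if its sites are distinct, and with probability $0$ otherwise. ∎

Write $\ell_k=\mathbb EL_k(0)$ and $u_k=\mathbb EU_k(0)$. By (2) and the lemma,
$$
\ell_k\le\rho\le u_k\le\ell_k+\varepsilon_k .\tag{3}
$$

### Proof of (a)

Since $\varepsilon_k\to0$, almost surely every $x$ has some $k$ with $L_k(x)=U_k(x)$. By (2), $X_V^\xi(x)=X(x)$ for all finite $V\supset B_k(x)$ and all $\xi$. This is the asserted convergence.

It remains to identify $X$ with Ritchie's field. A $k$-step descent from $x$ exists with probability at most $\varepsilon_k$, so $A=A(x)$ is almost surely finite. If $\Lambda_n\supset A$, then $X_n$ and $X_A$ are both solutions on $A$. The set $A$ contains every earlier neighbour of each of its sites, so by (1) there can be no earliest site of $A$ at which they differ. Thus they agree on $A$. Letting $n\to\infty$ gives $X(x)=X_A(x)$.

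### Proof of (b)

For $x\in\Lambda_m$ we have $B_k(x)\subset\Lambda_n$. By (2), $X_n=X$ on $\Lambda_m$ unless $L_k(x)\ne U_k(x)$ for some $x\in\Lambda_m$. By the lemma, this has probability at most $|\Lambda_m|\varepsilon_k$.

### Proof of (c)

Fix $k$, and split $\mathbb Z^d$ into its finitely many residue classes modulo $2k\nu+1$. Within one class the balls $B_k(x)$ are disjoint, so the variables $L_k(x)$ are independent coin tosses with mean $\ell_k$.

List each class in order of increasing $|x|$. By the strong law for coin tossing, the average of $L_k$ over the part of that class in $\Lambda_n$ tends almost surely to $\ell_k$. Since $\langle L_k\rangle_n$ is a convex combination of these averages, $\langle L_k\rangle_n\to\ell_k$ almost surely. Likewise $\langle U_k\rangle_n\to u_k$.

For $V=\Lambda_n$ with $n\ge k\nu$, the squeeze (2) holds at every site of $\Lambda_{n-k\nu}$. The remaining sites form a fraction $\beta_n=1-|\Lambda_{n-k\nu}|/|\Lambda_n|$ of the box, and $\beta_n\to0$. Thus, for every $\xi$,
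$$
\langle L_k\rangle_n-\beta_n\ \le\ \langle X^\xi_{\Lambda_n}\rangle_n\ \le\ \langle U_k\rangle_n+\beta_n .\tag{4}
$$
Together with (3), this gives
$$
\limsup_{n\to\infty}\ \sup_\xi\big|\langle X^\xi_{\Lambda_n}\rangle_n-\rho\big|\le\varepsilon_k\qquad\text{almost surely.}
$$
Now let $k\to\infty$.

### Proof of (d)

By (2),
$$
L_k(0)L_k(x)\le X(0)X(x)\le U_k(0)U_k(x).
$$
The balls $B_k(0)$ and $B_k(x)$ are disjoint, so each of the outer products has independent factors. Hence $\mathbb E[X(0)X(x)]\in[\ell_k^2,u_k^2]$. By (3), this interval also contains $\rho^2$ and has length at most $2\varepsilon_k$.

The theorem is proved. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. A sharper covariance bound

Let $K=\lceil|x|/\nu\rceil$. Ritchie's covariance bound, like (d), has the form $\exp(-(\frac12+o(1))K\log K)$. The same fields $L_k$ and $U_k$ give twice this exponent.

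**Proposition 1.** $|\operatorname{Cov}(X(0),X(x))|\le(2D)^K/K!$.

*Proof.* Let $R_y=\min\{k:L_k(y)=U_k(y)\}$. The lemma gives $\mathbb P(R_y\ge i)\le D^i/i!$ for all $i\ge0$. The events $\{R_y=i\}$ and $\{R_y=i,\ X(y)=1\}$ depend only on the arrival times in $B_i(y)$. Call their probabilities $r_i$ and $a_i$, and set
$$
c=\sum_{i+j<K}a_ia_j,\qquad q=\sum_{i+j\ge K}r_ir_j .
$$
When $i+j<K$, the balls $B_i(0)$ and $B_j(x)$ are disjoint. Hence
$$
\mathbb P(R_0+R_x<K)=1-q,\qquad \mathbb E\big[X(0)X(x);\,R_0+R_x<K\big]=c .
$$
It follows that $\mathbb E[X(0)X(x)]\in[c,c+q]$. Since $0\le a_i\le r_i$, the number $\rho^2=\sum_{i,j}a_ia_j$ lies in the same interval. Finally,
$$
q\le\sum_{i=0}^K\mathbb P(R_0\ge i)\,\mathbb P(R_0\ge K-i)\le\sum_{i=0}^K\frac{D^K}{i!\,(K-i)!}=\frac{(2D)^K}{K!}.\qquad∎
$$

### 4.2. Exponentially small deviations

For infinite-volume finitary factors of independent fields, bounds of the following kind go back to Marton and Shields; see [S] for an elementary proof. The squeeze gives them directly in finite volume, for all boundary conditions at once.

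**Proposition 2.** For every $\delta>0$ there are $C,c>0$, depending only on $d$, $\nu$ and $\delta$, such that for all $n$
$$
\mathbb P\Big(\sup_\xi\big|\langle X^\xi_{\Lambda_n}\rangle_n-\rho\big|>\delta\Big)\le Ce^{-cn^d}.
$$

*Proof.* Fix $k$ with $\varepsilon_k\le\delta/3$, and put $b=2k\nu+1$. By enlarging $C$, we may assume that $n\ge k\nu$ and $\beta_n\le\delta/3$. By (3) and (4), the event in question forces one of the $2b^d$ class averages in the proof of (c) to differ from its mean by more than $\delta/3$.

Each of these is an average of at least $\lfloor(2n+1)/b\rfloor^d$ independent coin tosses. Hoeffding's inequality [H] says that an average of $M$ independent coin tosses differs from its mean by more than $t$ with probability at most $2e^{-2Mt^2}$. A union bound finishes the proof. ∎

### 4.3. Why descents must appear

Consider the rule "occupy $x$ if some neighbour is occupied". Our theorem allows this rule, although Ritchie's convention on the zero pattern excludes it.

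With $\xi\equiv0$, no site is ever occupied. With $\xi\equiv1$, a site $x\in V$ is occupied whenever some descent from $x$ leaves $V$, because occupation spreads back along that descent from the boundary. So if $A(x)$ is infinite, these two boundary conditions give different values at $x$ for every finite $V\ni x$.

Thus the convergence statement in (a), for this one rule, already implies that $A(x)$ is almost surely finite. Any proof in this generality must rule out arbitrarily long descents from a site. The count that does so is the only probability estimate in Section 3.

## References

[CGRV] C. F. Coletti, S. Gallo, A. Roldán-Correa and L. A. Valencia, *Fluctuations of the occupation density for a parking process*, arXiv:2311.10000.

[CGT] J.-R. Chazottes, S. Gallo and D. Y. Takahashi, *Finitary coding and Gaussian concentration for random fields*, arXiv:2602.14618.

[GG] D. Gamarnik and D. A. Goldberg, *Randomized greedy algorithms for independent sets and matchings in regular graphs: exact results and finite girth corrections*, arXiv:0807.1277.

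[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

[KMMS] M. Krivelevich, T. Mészáros, P. Michaeli and C. Shikhelman, *Greedy maximal independent sets via local limits*, arXiv:1907.07216.

[P] M. D. Penrose, *Limit theorems for monotonic particle systems and sequential deposition*, Stochastic Process. Appl. 98 (2002), 175–197.

[PS] M. D. Penrose and A. Sudbury, *Exact and approximate results for deposition and annihilation processes on graphs*, Ann. Appl. Probab. 15 (2005), 853–889.

[PW] J. G. Propp and D. B. Wilson, *Exact sampling with coupled Markov chains and applications to statistical mechanics*, Random Structures Algorithms 9 (1996), 223–252.

[PY] M. D. Penrose and J. E. Yukich, *Weak laws of large numbers in geometric probability*, Ann. Appl. Probab. 13 (2003), 277–303.

[R] T. L. Ritchie, *Construction of the thermodynamic jamming limit for the parking process and other exclusion schemes on $\mathbb Z^d$*, J. Stat. Phys. 122 (2006), 381–398; arXiv:math/0412343.

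[S] J. E. Steif, *An elementary proof of Marton and Shields' obstruction to finitary coding*, arXiv:2608.15179.
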